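# Algebraizability of inquisitive and dependence logics: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Nakov and Quadrellaro's *Algebraizable Weak Logics* states that classical inquisitive and dependence logic are strictly algebraizable, while their intuitionistic versions are only loosely algebraizable. One clause of this is false: intuitionistic dependence logic is strictly algebraizable. We prove this, and all the other clauses, by one short argument from the definition of team semantics.

## 1. The result

Nakov and Quadrellaro [NQ] extend Blok–Pigozzi algebraizability [BP] to logics without uniform substitution. What they call their main result (Section 7, Theorems 7.17, 7.21, 7.26 and 7.27, in the arXiv numbering) is this:

> InqB and InqB$^\otimes$ are strictly algebraizable. InqI and InqI$^\otimes$ are loosely, but not strictly, algebraizable.

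Theirs is the only previous proof I know. Its positive part treats the logics separately. It uses Ciardelli's theorem that the schematic fragment of InqB is Medvedev's logic [C], the theory of regularly generated varieties [BGQ], and the algebraic completeness theorems of [BGH, BGQ, Q]. Its negative part uses a uniqueness theorem for algebraic semantics.

**The statement cannot be proved as printed, because its negative clause about InqI$^\otimes$ is false.** The correct statement is as follows.

**Theorem 1.**

1. InqB, InqB$^\otimes$, InqI and InqI$^\otimes$ are loosely algebraizable.
2. InqB, InqB$^\otimes$ and InqI$^\otimes$ are strictly algebraizable.
3. InqI is not strictly algebraizable.

With the definitions of [NQ] unchanged, this proves every true clause at full strength and refutes the remaining one. The following points are new.

- **A shorter, uniform proof.** It needs no axiomatization, completeness theorem, Medvedev logic or uniqueness theorem. It imports only first-order compactness and the preservation of universal Horn sentences under substructures, products and ultraproducts [BS].
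- **Strict algebraizability of InqI$^\otimes$.** Its core is defined by $x\otimes x\approx x$.
- **A complete proof of (3).** The uniqueness theorem used in [NQ] is false, as shown in Section 4.

Several ingredients are known. Algebras of downward closed families appear in [R, BGH, P, Q]. The identities in Lemma 2 are the semantic form of the inquisitive normal form [CIY]. The link between flatness and closure under unions is standard in team semantics. The three-element chain and the non-schematic "split" law used in §3.3 both appear in [NQ].

The whole proof is Section 3. An independent appendix treats the characterization and isomorphism theorems of [NQ], the second of which also needs correction.

## 2. Definitions

### Algebraizability

Formulas are built from a countably infinite set Var of variables. A *weak logic* is a finitary consequence relation $\Vdash$ that is invariant under *atomic* substitutions, those sending variables to variables.

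An *expanded algebra* is an algebra with a unary predicate, its *core*. It is *core-generated* if the core generates it. A *core assignment* is a homomorphism from the formula algebra that sends Var into the core. For equations, $\Theta\models^c_{\mathbf Q}e$ means that every core assignment into a member of $\mathbf Q$ that satisfies $\Theta$ satisfies $e$.

A *quasivariety* is a class closed under isomorphisms, substructures, products and ultraproducts. It is *core-generated* if its core-generated members generate it.

*Structural transformers* are given by a set of equations $\tau(x)$ and a set of formulas $\Delta(x,y)$, in the displayed variables only. They act on formulas and equations by substitution, and on sets by taking unions.

A weak logic is *loosely algebraizable* if there are such $\tau,\Delta$ and a core-generated quasivariety $\mathbf Q$ satisfying:

- **(W1)** $\Gamma\Vdash\varphi$ iff $\tau\Gamma\models^c_{\mathbf Q}\tau\varphi$.
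- **(W2)** $\Delta\Theta\Vdash\Delta e$ iff $\Theta\models^c_{\mathbf Q}e$.
- **(W3)** $\varphi$ and $\Delta\tau\varphi$ are equivalent under $\Vdash$.
- **(W4)** $e$ and $\tau\Delta e$ are equivalent under $\models^c_{\mathbf Q}$.

It suffices to check (W1) and (W4). To obtain (W2) and (W3), translate them by (W1) and cancel $\tau\Delta$ by (W4).

The logic is *strictly algebraizable* if $\mathbf Q$ can be chosen so that one finite set of equations $\Sigma(x)$ defines the core in all its members.

### The four logics

Let $W$ be a nonempty poset. A *team* is a subset $t\subseteq W$, and ${\uparrow}t$ is its upward closure. Write $\wp U$ for the power set of $U$. On families of teams define

$$\bot=\{\varnothing\},\qquad \top=\wp W,\qquad X\wedge Y=X\cap Y,\qquad X\vee Y=X\cup Y,$$

$$X\otimes Y=\{s\cup t: s\in X,\ t\in Y\},$$

$$X\to Y=\{t:\text{every }s\subseteq{\uparrow}t\text{ that lies in }X\text{ lies in }Y\}.$$

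Put $\neg X=X\to\bot$. A *model* on $W$ gives each variable $p$ a value $[p]=\wp U_p$, where $U_p$ is an upset. The operations then determine $[\varphi]$ for every formula. A team *supports* $\varphi$ if it belongs to $[\varphi]$.

In InqI$^\otimes$, $\Gamma\Vdash\varphi$ means that in every model, every team supporting all of $\Gamma$ supports $\varphi$. InqB$^\otimes$ is defined in the same way using only discrete posets. InqI and InqB are the respective $\otimes$-free fragments.

## 3. Proof of Theorem 1

### 3.1 Team algebras

Let $A(W)$ be the set of families

$$\wp U_1\cup\dots\cup\wp U_n\qquad(n\ge1,\ \text{each }U_i\text{ an upset of }W).$$

Let its core consist of the families $\wp U$ with $U$ an upset. Every $X\in A(W)$ contains $\varnothing$ and is *persistent*: if $t\in X$ and $s\subseteq{\uparrow}t$, then $s\in X$.

For upsets $U,V$, let $U\Rightarrow V$ be the upset $\{w:{\uparrow}\{w\}\cap U\subseteq V\}$.

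**Lemma 2.** If $X=\bigcup_i\wp U_i$ and $Y=\bigcup_j\wp V_j$ are in $A(W)$, then

$$X\wedge Y=\bigcup_{i,j}\wp(U_i\cap V_j),\qquad X\otimes Y=\bigcup_{i,j}\wp(U_i\cup V_j),$$

$$X\to Y=\bigcap_i\bigcup_j\wp(U_i\Rightarrow V_j).$$

*Proof.* The first two identities are immediate. The largest subset of ${\uparrow}t$ in $\wp U_i$ is ${\uparrow}t\cap U_i$. So $t\in X\to Y$ iff for each $i$ there is a $j$ with ${\uparrow}t\cap U_i\subseteq V_j$. This inclusion says that $t\subseteq U_i\Rightarrow V_j$. ∎

Thus $A(W)$ is closed under all the operations, and its core generates it using $\vee$ alone. It is a Heyting algebra, since persistence gives $Z\cap X\subseteq Y$ iff $Z\subseteq X\to Y$. Its core assignments are exactly the maps $\varphi\mapsto[\varphi]$ given by models on $W$.

**Lemma 3.** The four logics are weak logics.

*Proof.* Composing a core assignment with an atomic substitution gives a core assignment. This proves invariance.

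For finitarity, view a model as a first-order structure with the order and the unary predicates $U_p$. By Lemma 2 and induction, each $\varphi$ has first-order formulas $a_1(w),\dots,a_n(w)$ that define, in every model, upsets $U_1,\dots,U_n$ with $[\varphi]=\bigcup_i\wp U_i$. Add a predicate for the team $t$. Then "$t$ supports $\varphi$" is the sentence

$$\bigvee_i\forall w\,\bigl(t(w)\to a_i(w)\bigr).$$

Posets and discrete posets are first-order axiomatizable, so compactness gives finitarity. ∎

### 3.2 Parts (1) and (2)

Fix one of the four logics. Let $\mathbf K$ consist of the algebras $A(W)$ in its signature, with $W$ discrete in the classical cases. Let $\mathbf Q$ be the quasivariety generated by $\mathbf K$. It is core-generated, and it satisfies every universal Horn sentence true in $\mathbf K$. Put

$$\tau(x)=\{x\approx\top\},\qquad\Delta(x,y)=\{x\to y,\ y\to x\}.$$

The Heyting identities hold in $\mathbf Q$, so (W4) holds.

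For (W1), suppose $\Gamma\Vdash\varphi$. By Lemma 3 we may assume that $\Gamma$ is finite. The statement "if the variables occurring in $\Gamma,\varphi$ lie in the core and each member of $\Gamma$ equals $\top$, then $\varphi$ equals $\top$" is a universal Horn sentence. It holds in $\mathbf K$, hence in $\mathbf Q$.

Conversely, suppose a team $t$ supports $\Gamma$ but not $\varphi$. Then $t\neq\varnothing$. Restrict the model to ${\uparrow}t$. Support is unchanged for the remaining teams, because the clauses for a team $s$ mention only subsets of ${\uparrow}s$. By persistence, all remaining teams support $\Gamma$. We obtain a core assignment into $A({\uparrow}t)\in\mathbf K$ that sends every member of $\Gamma$, but not $\varphi$, to $\top$. This proves (1).

For (2), let $X=\wp U_1\cup\dots\cup\wp U_n$ and $U=U_1\cup\dots\cup U_n$. Then $X$ is in the core iff $X=\wp U$.

- If $W$ is discrete, Lemma 2 gives $\neg X=\wp(W\setminus U)$ and $\neg\neg X=\wp U$. So $\neg\neg x\approx x$ defines the core.
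- For any $W$, we have $X\otimes X=X$ iff $X$ is closed under binary unions, iff $X=\wp U$. So $x\otimes x\approx x$ defines the core when $\otimes$ is in the signature.

The assertion that a given equation defines the core is a pair of universal Horn sentences. It therefore passes from $\mathbf K$ to $\mathbf Q$. This proves (2).

### 3.3 Part (3)

Work in InqI. Write $?q=q\vee\neg q$. Let $\sigma$ substitute $?q$ for $p$ and fix all other variables.

**Step 1: $\sigma$ preserves theorems $\lambda(p)$ in the single variable $p$.**

Consider the three-element Heyting chain $0<m<1$. If an element $d$ of a Heyting algebra satisfies $\neg d=\bot$, then

$$f_d:\quad 0\mapsto\bot,\qquad m\mapsto d,\qquad 1\mapsto\top$$

is a homomorphism. Hence $\lambda(d)=f_d(\lambda(m))$.

On the poset $w<v$, the core element $d=\wp\{v\}$ satisfies $\neg d=\bot$ and $d\ne\top$. Since $\lambda$ is a theorem, $\lambda(d)=\top$, which forces $\lambda(m)=1$.

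In any model, $d=[?q]$ satisfies $\neg d=[\neg q\wedge\neg\neg q]=\bot$. Therefore $[\lambda(?q)]=f_d(1)=\top$.

**Step 2: if InqI is strictly algebraizable, then $\sigma$ preserves all theorems.**

Let $(\mathbf Q,\Sigma,\tau,\Delta)$ be any witness. We have $\models^c_{\mathbf Q}\Sigma(p)$, so by (W2) the members of $\Delta\Sigma(p)$ are theorems. They contain no variable other than $p$. Step 1 gives $\Vdash\Delta\Sigma(?q)$, and (W2) gives $\models^c_{\mathbf Q}\Sigma(?q)$.

Thus every core assignment $h$ into a member of $\mathbf Q$ sends $?q$ into the core, and $h\sigma$ is again a core assignment. If $\chi$ is a theorem, then $h\sigma$ satisfies $\tau\chi$ by (W1), so $h$ satisfies $\tau(\sigma\chi)$. By (W1) again, $\sigma\chi$ is a theorem.

**Step 3: $\sigma$ does not preserve all theorems.**

Lemma 2 gives $\wp U\to(Y\vee Z)=(\wp U\to Y)\vee(\wp U\to Z)$. Hence

$$\chi=(p\to{?q})\to\bigl((p\to q)\vee(p\to\neg q)\bigr)$$

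is a theorem. The antecedent of $\sigma\chi$ is ${?q}\to{?q}$, which every team supports.

Take the discrete poset $\{a,b\}$ with $[q]=\wp\{a\}$. Then $[?q]=\{\varnothing,\{a\},\{b\}\}$ is contained in neither $[q]$ nor $[\neg q]$. So the team $\{a,b\}$ supports neither ${?q}\to q$ nor ${?q}\to\neg q$, and it does not support $\sigma\chi$.

Steps 2 and 3 prove (3), even if $\Sigma$, $\tau$ and $\Delta$ are allowed to be infinite. This completes the proof of Theorem 1. ∎

## 4. Where the earlier argument fails

The proof of [NQ, Theorem 7.27] finds, in one loose algebraic semantics, two expansions of the chain $0<s<1$. The first, $H_0$, has full core. The second, $H_1$, has core $\{0,1\}$ and lies inside an algebra where $s=a\vee b$ for complementary elements $a,b$ of the core. The proof observes that no equations can define both cores, and then appeals to uniqueness of the semantics. There are two problems.

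**The tensor distinguishes the two algebras.** In $H_0$ we have $s\otimes s=s$. In $H_1$ we have $s\otimes s\ge a\otimes b=1$. Their algebraic reducts therefore differ, and $x\otimes x\approx x$ does define both cores.

**The loose semantics is not unique**, contrary to [NQ, Theorem 3.7(1)]. Let $\mathbf Q_0$ be generated by the two-element Boolean algebra with full core. Let $\mathbf Q_1$ be generated by that structure together with the same algebra with core $\{1\}$. Both quasivarieties are core-generated.

Both loosely algebraize classical logic with the transformers of §3.2. Their members are Boolean algebras, which gives soundness and (W4), and their common generator gives completeness. But only $\mathbf Q_0$ satisfies $\forall x\,\mathrm{core}(x)$.

This is why §3.3 argues about an arbitrary witness.

## Appendix. The two general theorems

Theorem 1 needs neither the characterization theorem [NQ, Theorem 4.5] nor the isomorphism theorem [NQ, Theorem 5.29]. For completeness, we prove both in the forms stated below. The first proof condenses that of [NQ]. The second follows the method of [BP].

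### A necessary correction

The printed isomorphism theorem derives algebraizability from an isomorphism of theory lattices that commutes only with inverse *atomic* substitutions. This is false.

Take classical logic. Let $\mathbf Q$ consist of the Boolean algebras with full core and with the interpretations of $\wedge$ and $\to$ exchanged. Let $\pi$ exchange these two symbols in formulas. Since $\pi$ commutes with atomic substitutions,

$$T\mapsto\{\alpha\approx\beta:\ (\pi\alpha\leftrightarrow\pi\beta)\in T\}$$

is an isomorphism of the required kind. The other printed hypotheses hold with $\Lambda=\{\top\}$ and $\Sigma=\{x\approx x\}$. Yet (W1) fails for every $\tau$, because $\bot\to\top$ and $\top\to\bot$ have the same value throughout $\mathbf Q$.

We therefore require commutation with inverse images under all endomorphisms.

### Conventions

In this appendix, transformers are finite and core-generated algebras have nonempty cores. The *schematic fragment* $\vdash$ of $\Vdash$ is read finitarily: $\Gamma\vdash\varphi$ iff some finite $\Gamma_0\subseteq\Gamma$ satisfies $\sigma\Gamma_0\Vdash\sigma\varphi$ for all substitutions $\sigma$.

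Write $\models_{\mathbf Q}$ for equational consequence under all assignments. It is finitary, because $\mathbf Q$ is closed under ultraproducts. The triple $(\mathbf Q,\tau,\Delta)$ *algebraizes* $\vdash$ if (W1)–(W4) hold for $\vdash$ and $\models_{\mathbf Q}$. Call these conditions (A1)–(A4). They depend only on the algebraic reducts.

For a set $\Lambda(x)$ of formulas or equations, put $\Lambda(S)=\bigcup_{a\in S}\Lambda(a)$. A set of formulas $\Lambda(x)$ *represents* $\Vdash$ if

$$\Gamma\Vdash\varphi\iff\Gamma\cup\Lambda(\mathrm{Var})\vdash\varphi .$$

We use one observation.

$(*)$ On any finite set of variables, an assignment into a core-generated algebra agrees with $h\sigma$ for some core assignment $h$ and substitution $\sigma$.

To see this, write each value as a term in core elements, and name those elements by variables.

**Theorem 4.** The following are equivalent.

1. $\Vdash$ is strictly algebraizable.
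2. $\Vdash$ is loosely algebraizable and represented by a finite set.
3. $\vdash$ is algebraizable and $\Vdash$ is represented by a finite set.

*Proof.* (a) *A loose algebraization of $\Vdash$ algebraizes $\vdash$.* A quasi-equation holds in $\mathbf Q$ iff it holds in the core-generated members. So by $(*)$, for finite $\Theta$, we have $\Theta\models_{\mathbf Q}e$ iff $\sigma\Theta\models^c_{\mathbf Q}\sigma e$ for all $\sigma$. Thus (W4) gives (A4), and (W1) gives (A1) for finite $\Gamma$. Finitarity extends (A1) to all $\Gamma$.

(b) Suppose $(\mathbf Q,\tau,\Delta)$ algebraizes $\vdash$ and $\Sigma$ defines the cores. Then

$$\tau\Gamma\models^c_{\mathbf Q}\tau\varphi\iff\tau\Gamma\cup\Sigma(\mathrm{Var})\models_{\mathbf Q}\tau\varphi\iff\Gamma\cup\Delta\Sigma(\mathrm{Var})\vdash\varphi.$$

So (W1) holds iff $\Delta\Sigma$ represents $\Vdash$.

Facts (a) and (b) give (1)⇒(2)⇒(3). Assume (3), with algebraization $(\mathbf Q,\tau,\Delta)$ and representing set $\Lambda$. Define cores by $\Sigma=\tau\Lambda$. Then (A3) and (b) give (W1), and (A4) gives (W4).

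Finally, pass to the subquasivariety generated by the subalgebras that are generated by nonempty cores. Every core assignment lands in one of these subalgebras, so core consequence is unchanged. ∎

A *filter* of $A$ is a subset closed under the instances of $\vdash$ given by all assignments. A *core filter* is a subset closed under the instances of $\Vdash$ given by core assignments. A *$\mathbf Q$-congruence* is a congruence whose quotient is a reduct of a member of $\mathbf Q$. Equivalently, it is a set of pairs closed under all instances of $\models_{\mathbf Q}$.

When $\Sigma$ defines the cores in $\mathbf Q$, call a $\mathbf Q$-congruence a *core congruence* if it contains $\Sigma(\mathrm{core}\,A)$. Thus the quotient carries the core defined by $\Sigma$, whereas [NQ] uses the image of the core. Also unlike [NQ], we impose $\Lambda$ below only at core elements.

**Theorem 5.** Let $\mathbf Q$ be a core-generated quasivariety whose cores are defined by a finite $\Sigma$. The following are equivalent.

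1. Some $(\mathbf Q,\Sigma,\tau,\Delta)$ strictly algebraizes $\Vdash$.
2. There is a finite $\Lambda(x)$ such that, for every core-generated $A$:
   - the core filters are the filters containing $\Lambda(\mathrm{core}\,A)$;
   - some order isomorphism $\Omega$ from filters to $\mathbf Q$-congruences commutes with inverse images under all algebra endomorphisms and maps the core filters onto the core congruences.
3. The assertion in (2) holds for the formula algebra with core Var.

*Proof.* (1)⇒(2). By (a) and (b), conditions (A1)–(A4) hold and $\Lambda=\Delta\Sigma$ represents $\Vdash$. Hence a filter containing $\Lambda(\mathrm{core}\,A)$ is a core filter. Conversely, a core filter is a filter by $(*)$, and it contains $\Lambda(\mathrm{core}\,A)$ because $\Vdash\Lambda(x)$. Put

$$\Omega F=\{(a,b):\Delta(a,b)\subseteq F\},\qquad\Omega'\theta=\{a:\tau(a)\subseteq\theta\}.$$

By (A2) and (A1), these monotone maps send filters to $\mathbf Q$-congruences and back. By (A3) and (A4) they are mutually inverse. Being defined by terms, they commute with inverse endomorphisms. Finally, $\Sigma(a)\subseteq\Omega F$ iff $\Lambda(a)\subseteq F$.

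(2)⇒(3) is immediate.

(3)⇒(1). The filter generated by $x$ is a compact element of the filter lattice. Its image is therefore compact, so it is generated as a $\mathbf Q$-congruence by a finite set $E$. Thus $x\in F$ iff $E\subseteq\Omega F$, for every filter $F$.

Let $\tau(x)$ be $E$ with all variables replaced by $x$. Apply the last equivalence to $\sigma^{-1}F$, where $\sigma$ sends every variable to $\varphi$. This gives

$$\varphi\in F\iff\tau\varphi\subseteq\Omega F.\tag{i}$$

Symmetrically, there is a finite $D$ such that $(x,y)\in\Omega F$ iff $D\subseteq F$. Let $\Delta(x,y)$ be $D$ with all variables other than $y$ replaced by $x$. Substituting $\beta$ for $y$ and $\alpha$ for the other variables gives

$$(\alpha,\beta)\in\Omega F\iff\Delta(\alpha,\beta)\subseteq F.\tag{ii}$$

On the formula algebra, the core filters are the $\Vdash$-closed sets. The core congruences are the kernels of core assignments into members of $\mathbf Q$. Since $\Omega$ matches these two families, (i) gives (W1), and (i) with (ii) gives (W4). ∎
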